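\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Var}{Var}

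\title[Regularity of Mass Minimizers in Semi-Algebraic Sets]{Almost Everywhere Regularity of Mass Minimizers in Generic Semi-Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every integral homology class of a compact semi-algebraic set contains an integral current of least mass. We prove that, once the set is moved by a generic polynomial embedding, all such currents are real analytic submanifolds outside a closed set of measure zero. The dimension, the codimension and the singularities of the set are arbitrary, and cusps are allowed. This follows from a theorem valid for every compact semi-algebraic set and every diffeomorphic image of one. At almost every point, a minimizer has contact of infinite order with a formal minimal submanifold of a stratum, and it is regular there unless that submanifold solves an overdetermined system. For smooth images, genericity cannot be dropped.
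\end{abstract}

\maketitle

\section{Introduction}

When a homology class contains a cycle of least mass, one wants to know whether that cycle is a submanifold. In a closed Riemannian manifold, minimizers exist by the work of H. Federer and W. Fleming \cite{FF}. F. Almgren \cite{Alm} proved that an $m$-dimensional minimizer is smooth outside a closed set of dimension at most $m-2$; see also C. De Lellis and E. Spadaro \cite{DS}.

Q. Funk \cite{Funk} extended the existence theorem to compact semi-algebraic sets, which may have cusps and need not be Lipschitz neighborhood retracts. T. De Pauw and R. Hardt \cite{DPH} gave another proof, valid for subanalytic sets, and noted that the regularity questions remained open. Almgren's theorem applies wherever the support stays inside one stratum. This gives an open dense set of regular points, but says nothing about its measure. A minimizer can carry much of its mass on the singular locus, and it might leave that locus and return to it along a Cantor set of positive measure.

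We prove that this does not happen for sets in general position. Let $X_0\subset\R^n$ be any compact semi-algebraic set. Let $F$ be a Zariski-generic polynomial map of sufficiently large degree that embeds a neighborhood of $X_0$ in $\R^n$; it can be taken arbitrarily close to the identity. \emph{Then every mass minimizing $m$-dimensional integral cycle in $F(X_0)$ is a real analytic submanifold, with locally constant multiplicity, outside a closed set of $\HH^m$ measure zero} (Theorem \ref{thm:generic}). Since $F$ is a diffeomorphism, it removes none of the singularities of $X_0$.

Genericity is used only at the very end. The rest of the paper proves Theorem \ref{thm:main}, which holds for every smooth embedding $F$, including the identity. It rests on three facts about almost every point $p$ of a minimizer. Here $S$ is the stratum through $p$.
\begin{enumerate}
\item The whole support is tangent to $S$ at $p$.
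\item The support has contact of infinite order at $p$ with a formal minimal submanifold of $S$.
\item If the mean curvature in $\R^n$ presses the minimizer strictly against $S$, then $p$ is a regular point.
\end{enumerate}
These are proved in Sections \ref{sec:thin}, \ref{sec:contact} and \ref{sec:strict}. When the pressure is not strict, the formal submanifold satisfies one equation too many, and a count of jets excludes this for generic $F$. For some smooth $F$ the singular set does have positive measure (Example \ref{ex}). We do not know whether this can happen for a polynomial $F$, and we prove no bound on the dimension of the singular set.

The main obstacle in (1) is that a minimizer can send thin tubes of very small mass into the cusps, so the usual lower density bound fails. We construct a vector field, tangent to all strata, that contracts each feature of size $r$ at the rate $\log(1/r)$. An entropy inequality shows that parts of small mass are contracted quickly, and this keeps the tubes away from almost every point. The main obstacle in (3) is multiplicity. Small necks between sheets are not pressed against $S$, so the minimizer need not lie in $S$ near $p$ a priori, and Almgren's theorem cannot be quoted. We show instead that the radius on which it is $\delta$-close to a classical minimal disc is, logarithmically, almost concave in $\log(1/\delta)$. Together with (2), this keeps the radius from tending to zero.

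Several ideas are borrowed. Multiple valued approximation and the frequency function are Almgren's, and the weights in our frequency follow I. Kukavica \cite{Kuk}. We obtain the approximation by Lipschitz truncation, in the spirit of J. Lewis \cite{Lew}, and by F. Gehring's argument \cite{Geh}. Fitting minimal graphs at successive scales appears in the work of C. Brena, De Lellis and F. Franceschini \cite{BDF}, and in the proof of almost everywhere regularity for stationary integral varifolds in $\R^n$ \cite{OAI}. Our currents are not stationary in $\R^n$, so those results do not apply to them. Entropy along the heat flow is used for Michael--Simon inequalities in \cite{DGPR}. Related topics are harmonic maps into singular targets \cite{GS}, minimizing hypersurfaces in certain singular spaces \cite{Wang}, and generic regularity in smooth manifolds \cite{White}. Even in smooth manifolds, genericity does not remove all singularities \cite{Liu}.

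Our references are \cite{GMT} for currents, \cite{DSQ} for multiple valued functions, and \cite{RAG} for semi-algebraic sets.

\section{Minimizers and Pressure: Definitions and Statements}\label{sec:def}

Throughout, $X_0\subset\R^n$ is compact and semi-algebraic, $F$ is a smooth embedding of a neighborhood of $X_0$ in $\R^n$, and $X=F(X_0)$. By Nash's embedding theorem, this setting includes $X_0$ with any smooth ambient Riemannian metric. Let $m\ge1$. An integral current $T\in I_m(X)$ is \emph{minimizing} if
\[
\M(T)\le \M(T+\partial R)\qquad\text{for all }R\in I_{m+1}(X).
\]
We fix such a $T$, and always work away from $\spt\partial T$. We write $\mu=\|T\|$, $\xi$ for the orthogonal projection onto the tangent plane of $T$, and $\nabla^T$ for the tangential gradient. The Lipschitz constant of $f$ on small balls about $a$ tends to a limit, denoted $\lip f(a)$. We write $f\simeq g$ if $C^{-1}g\le f\le Cg$.

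A family of maps $h_t$ between subsets of $\R^k$ is \emph{admissible} if $h_t(0)=0$ and
\[
|h_t(y)-h_{t'}(y')|\le C\big(|y-y'|+|y|\,|t-t'|\big).
\]
Compositions and Lipschitz changes of parameter preserve admissibility. We use the following known results.

\smallskip
\noindent\textbf{(L)} \emph{Lipschitz stratifications} \cite{Mos,Par,NV}. Given finitely many semi-algebraic subsets of $X_0$, there is a filtration of $X_0$ by closed semi-algebraic sets $X_0^j$ such that $X_0^j\setminus X_0^{j-1}$ is a $j$-manifold or empty. Its components are the strata, and the given subsets are unions of strata. Call a vector field \emph{stratified} if it is tangent to the strata. If $X_0^{j-1}\subset W\subset X_0^j$, every stratified field on $W$ that is $L$-Lipschitz and bounded by $L$ has a stratified $CL$-Lipschitz extension to $X_0$. This property passes to the sets $X^j=F(X_0^j)$.

\smallskip
\noindent\textbf{(C)} \emph{Lipschitz conic structure} \cite[Theorem 3.4.1, Remark 3.4.2]{V2}. Given finitely many closed semi-algebraic sets containing $0\in\R^k$, there is an admissible family $R_t$, $0\le t\le1$, of self-maps of a small ball about $0$ that preserve these sets, with $R_0=0$ and $R_1=\mathrm{id}$.

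\smallskip
\noindent\textbf{(S)} \emph{Lipschitz selection} \cite[Theorem 1.1]{FS}. Let a compact convex subset of $\R^n$ be assigned to each point of a metric space. If every set of at most $2^n$ points has an $L$-Lipschitz selection, the whole space has a $C(n)L$-Lipschitz selection.

\smallskip
\noindent\textbf{(I)} \emph{Iteration} \cite[Lemma 6.1]{Giu}. If $f\ge0$ is bounded, $\theta<1$, and $f(\rho)\le\theta f(\rho')+A(\rho'-\rho)^{-2}+B$ for $\rho_0\le\rho<\rho'\le\rho_1$, then $f(\rho_0)\le C(\theta)\big(A(\rho_1-\rho_0)^{-2}+B\big)$.

\begin{lem}\label{lem:triv}
Let $(E^i_t)_{t\in Z}$ be finitely many semi-algebraic families of closed subsets of $\R^k$ containing $0$, over a Nash manifold $Z$. For $t_0$ outside a semi-algebraic set of smaller dimension, and $t$ near $t_0$, there are homeomorphisms $h_t$ between neighborhoods of $0$ that take each $E^i_{t_0}$ to $E^i_t$, with $h_t$ and $h_t^{-1}$ admissible.
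\end{lem}

\begin{proof}
The bilipschitz version of Hardt's theorem \cite{V1,V2} gives, over each piece of a finite partition of $Z$, a semi-algebraic family of bilipschitz homeomorphisms $h_t$ of the closed unit ball that fix $0$ and trivialize the given sets. Remove a set of smaller dimension from $Z$. Then the bilipschitz constants are locally bounded, the graph $\Gamma=\{(t,y,h_ty)\}$ is locally closed, and $Z\times\{0\}$ is open in a stratum of a Verdier stratification of $\Gamma$ \cite{Ver}. The coordinate fields of $Z$ have integrable rugose lifts to $\Gamma$, whose vertical parts are $O(|y|)$. Following them from $(t,y,h_ty)$, we reach a point $(t',y',h_{t'}y')$ with
\[
|y'-y|+|h_{t'}y'-h_ty|\le C|y|\,|t-t'|.
\]
Together with the bilipschitz bound, this gives the admissibility of $h_t$ and $h_t^{-1}$.
\end{proof}

By induction on dimension, partition $X_0$ into finitely many Nash manifolds with three properties.
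\begin{itemize}
\item Each is the graph of a Nash map over an open subset of a coordinate subspace. It is then $\{w=0\}$ in Nash coordinates $(z,w)$.
\item Each is open in a stratum of some Lipschitz stratification of $X_0$.
\item Lemma \ref{lem:triv} holds at each of its points for the family $X_z=\{w:(z,w)\in X_0\}$.
\end{itemize}
The images $S$ of these manifolds under $F$ are the \emph{cells} of $X$. We carry the coordinates $(z,w)$ along by $F$. Near a point of $S$, let $\pi$ be the nearest point projection onto $S$, and let $d=\dist(\cdot,S)$. The conormal bundle $N^*S$ consists of pairs $(z,\lambda)$, where $\lambda$ is a linear form in $w$.

\begin{dfn}
Let $e_1,\dots,e_m$ be an orthonormal basis of an $m$-plane at a point $a$ near $S$. Put $H=\sum_i\mathrm{II}(e_i^\top,e_i^\top)$, where $\mathrm{II}$ is the second fundamental form of $S$ at $\pi a$, and $\top$ is the projection onto $T_{\pi a}S$. The \emph{pressure} of the plane is $(\pi a,\lambda)\in N^*S$, where $\lambda(dw(v))=-H\cdot v$ for vectors $v$ at $\pi a$. We write $\zeta_T(a)$ and $\zeta_P(a)$ for the pressures of the tangent planes of $T$ and of a submanifold $P$.

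Let $K_z$ be the tangent cone of $X_z$ at $0$. A covector $(z,\lambda)$ is \emph{strict} if $\lambda>0$ on $K_z\setminus\{0\}$. It is \emph{grazing} if $\lambda\ge0$ on $K_z$ and it is not strict.
\end{dfn}

Strict pressure means that moving off $S$ into $X$ increases area to first order. The grazing covectors form a semi-algebraic set with empty interior in each fiber, so its dimension is at most $n-1$.

Partition $N^*S$ into finitely many Nash manifolds, called \emph{pieces}, compatibly with the grazing set and the zero section. Do this so that Lemma \ref{lem:triv} holds at every point of every piece for the three families $X_z$, $\{\lambda\ge0\}$ and $\{\lambda\le0\}$. In the coordinates $(z,\lambda)$, the pieces do not depend on $F$.

A point of $\spt T\setminus\spt\partial T$ is \emph{regular} if, near it, $T=Q\llbracket P\rrbracket$ for an integer $Q$ and a smooth minimal submanifold $P$ of a cell. If $F$ is real analytic, so is $P$. The other points form the relatively closed set $\Sing T$.

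\begin{thm}\label{thm:main}
For $\HH^m$-almost every $p\in\spt T\setminus\spt\partial T$ the following holds, where $S$ is the cell containing $p$ and $Z$ is the piece containing $\zeta_T(p)$.
\begin{enumerate}
\item For every $k$ there is a smooth $m$-dimensional submanifold $P\subset S$ through $p$ with $\dist(a,P)=O(|a-p|^k)$ for $a\in\spt T$. Along $P$, both $\dist(\zeta_P(a),Z)$ and the mean curvature of $P$ in $S$ are $O(|a-p|^k)$.
\item The pressure $\zeta_T(p)$ is strict or grazing.
\item If it is strict, then $p$ is regular.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:generic}
There is an integer $D(n)$ with the following property. For every compact semi-algebraic $X_0\subset\R^n$ and $D\ge D(n)$, there is a proper algebraic subset of the space of polynomial maps $\R^n\to\R^n$ of degree at most $D$ such that, if $F$ lies outside it and embeds a neighborhood of $X_0$, then
\[
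\HH^m(\Sing T)=0
\]
for every $m\ge1$ and every minimizing $T\in I_m(F(X_0))$. The same conclusion holds for an open dense set of smooth embeddings $F$.
\end{thm}

\section{A Logarithmic Vector Field}\label{sec:field}

In $\R^n$, lower mass bounds come from the radial vector field. On the cusp $y^2=x^3$ its tangent substitute is $(x,3y/2)$, whose rates are proportional to $\log(1/x)$ and $\log(1/|y|)$. We now build one field that behaves in this way at all points and scales of $X$.

Fix a Lipschitz stratification $(X^j)$. Let $\Tan(a)$ be the tangent space to the stratum through $a$, and $\Pi^a$ the orthogonal projection onto it. Put $d_j=\min(1,\dist(\cdot,X^j))$, with $d_j=1$ if $X^j$ is empty. For $a\in X$ and $0<r\le1/2$, take $j$ with $d_j(a)\le r<d_{j-1}(a)$ and a point $c=c(a,j)\in X^j$ nearest to $a$. Set
\[
\Pi_r(a)=\Pi^c .
\]
All choices in this section can be made in a Borel way.

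\begin{lem}\label{lem:scales}
For $0<r\le 1/2$ there are a smooth map $u_r:\R^n\to\R^n$, a matrix field $A_r$ on $X$ whose columns are stratified, and a function $0\le e_r\le C$ on $X$, such that
\[
|u_r|/r+|Du_r|+r|D^2u_r|+|A_r|+r\Lip A_r\le C,\qquad \int_0^{1/2}e_r(a)\,\frac{dr}r\le C,
\]
and, at every point of $X$,
\begin{equation}\label{eq:scales}
|u_r|/r+|Du_r-(I-\Pi_r)|+|A_r-\Pi_r|+r\lip A_r\le Ce_r .
\end{equation}
On each compact subset of a stratum, $e_r=O(r)$.
\end{lem}

\begin{proof}
For $c\in X^j\setminus X^{j-1}$, apply (L) on $X^{j-1}\cup\{c\}$. This gives a matrix field $A^c$ with stratified columns, $A^c(c)=\Pi^c$ and $\Lip A^c\le C/d_{j-1}(c)$. Consequently
\begin{equation}\label{eq:angle}
|\Pi^{c'}-\Pi^c|\le C|c'-c|/d_{j-1}(c)\qquad\text{for }c'\in X^j\setminus X^{j-1}.
\end{equation}

Given $a$ and $r$, take $j$ and $c$ as in the definition of $\Pi_r(a)$, and put
\[
\ell(x)=\Pi^c\,DF(F^{-1}c)\,(F^{-1}x-F^{-1}c).
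\]
Let $E$ be the set of isolated points of $X^j\cap\ell^{-1}(0)$. Its cardinality is uniformly bounded, since $\ell\circ F$ is affine and $X_0^j$ is semi-algebraic. Define
\[
e_r(a)=\frac{d_j(a)}r+\frac r{d_{j-1}(a)}+\sum_{b\in E,\ |b-c|\le20r}\frac{|b-c|}r .
\]
The stated properties of $e_r$ follow, since $E$ depends only on $a$ and $j$.

Take a maximal $r$-separated set $\{a_k\}\subset X$ and smooth functions $\phi_k$, supported in $B(a_k,2r)$, with sum $1$ near $X$ and $|D^i\phi_k|\le Cr^{-i}$. Let $j_k$ be least with $\dist(a_k,X^{j_k})\le4r$, and let $c_k\in X^{j_k}$ be nearest to $a_k$. Omitting the indices with $d_{j_k-1}(c_k)<r$, set
\[
A_r=\sum_k\phi_kA^{c_k},\qquad u_r(x)=\sum_k\phi_k(x)\,(I-\Pi^{c_k})(x-c_k).
\]
The uniform bounds are clear, so we need only prove \eqref{eq:scales} when $e=e_r(a)$ is small.

In that case every $k$ with $a\in\spt\phi_k$ is retained and has $j_k=j$, $|c_k-c|\le7r$ and $|\Pi^{c_k}-\Pi^c|\le Ce$. By \eqref{eq:angle}, the differential of $\ell$ on $X^j\cap B(c,30r)$ is within $Ce$ of an isometry. Lift the segment from $\ell(c_k)$ to $0$ to a path in $X^j$ starting at $c_k$. It ends at a point $b\in E$ with $|b-c|\le20r$, and its direction stays within $Ce$ of $\Tan(c)$. Hence
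\[
|(I-\Pi^c)(c_k-c)|\le Cer+|b-c|\le Cer .
\]
Thus $|(I-\Pi^{c_k})(a-c_k)|\le Cer$ and $|A^{c_k}(a)-\Pi^c|\le Ce$, which give \eqref{eq:scales}.
\end{proof}

For $0<\rho\le1/2$ put $U_\rho=\int_0^\rho u_r\,dr/r$. By Lemma \ref{lem:scales}, $U_\rho$ is $C^1$ along each stratum, and for $a,b\in X$,
\begin{equation}\label{eq:U}
U_\rho(a)-U_\rho(b)=\int_{\min(\rho,|a-b|)}^\rho(I-\Pi_r(b))(a-b)\,\frac{dr}r+O(|a-b|).
\end{equation}

\begin{prop}\label{prop:field}
There is a stratified field $v_\rho$ on $X$ with $|v_\rho|\le C\rho$ and $\Lip(v_\rho-U_\rho)\le C\log(1/\rho)$.
\end{prop}

By (S), it is enough to find $v_\rho$ on a bounded number of points. There we use resolution of singularities and the fact that $x\mapsto x\log(1/|x|)$ obeys the Leibniz rule.

\begin{proof}
Apply (S) to the sets $(\Tan(a)-U_\rho(a))\cap\overline B(0,C\rho)$. It suffices to construct $v_\rho$, with uniform constants, on each $E\subset X$ of at most $2^n$ points.

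\begin{claim}
There are vectors $t_a\in\Tan(a)$, $a\in E$, with $|t_a|\le C\rho$ and
\[
\big|t_a-t_b-\log^+(\rho/|a-b|)\,(a-b)\big|\le C\log(1/\rho)\,|a-b|.
\]
\end{claim}

\begin{proof}[Proof of Claim]
The assertion is preserved by smooth diffeomorphisms, so assume $X=X_0$. On the space of tuples $(a_i)_{i\le2^n}$, consider the coordinates of all differences $a_i-a_k$, and the values at each $a_i$ of the polynomials that define the strata. By resolution of singularities \cite[\S4]{BM}, $X^{2^n}$ is covered by the images of finitely many analytic maps from the closed unit cube, on which each of these functions is a monomial times a unit.

At a preimage of our tuple, take the vector $\sum_ix_i\log^+(\rho/|x_i|)\,\partial_i$, and let $(t_a)$ be its image. This vector has length at most $C\rho$. It is tangent to the set on which the signs of all $x_i$ are constant, so $t_a\in\Tan(a)$. If $f=x^\alpha\cdot\text{unit}$ is a coordinate of $a-b$, its derivative along this vector is
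\[
f\cdot\Big(\sum_i\alpha_i\log^+\frac\rho{|x_i|}+O(1)\Big)=f\cdot\Big(\log\frac1{|f|}+O\big(\log\tfrac1\rho\big)\Big),
\]
and is zero if $f=0$. Since $f\log(|a-b|/|f|)=O(|a-b|)$, the claim follows.
\end{proof}

Call $r$ good if no distance between points of $E$ lies in $(r,2r]$. The other values of $r$ have bounded measure for $dr/r$. For good $r$, the relation $|a-b|\le r$ is an equivalence relation on $E$. Choose a point $c$ in each class, and put $W_r(a)=A_r(a)(a-c)$ on that class. For the other $r$, put $W_r=0$.

If $a$ and $b$ lie in a class of diameter $\Delta$, Lemma \ref{lem:scales} gives
\[
(u_r+W_r)(a)-(u_r+W_r)(b)=a-b+O\big(e_r(c)+\Delta/r\big)|a-b|.
\]
The factors $e_r(c)+\Delta/r$ have bounded integral for $dr/r$, because $c\in E$ and $\Delta\le r$ is one of boundedly many distances. Also $|u_r|+|W_r|\le Cr$. Hence the increment of $\int_0^\rho(u_r+W_r)\,dr/r$ from $b$ to $a$ is $\log^+(\rho/|a-b|)(a-b)+O(|a-b|)$. So we may take $v_\rho(a)=t_a-\int_0^\rho W_r(a)\,dr/r$.
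\end{proof}

\section{Lower Mass Bounds}\label{sec:lower}

At $\mu$-almost every $a$, the tangent plane of $T$ lies in $\Tan(a)$. So the following quantity is finite:
\[
\vartheta_\rho(a)=\int_0^\rho\tr\big(\xi\,(I-\Pi_r(a))\big)\,\frac{dr}r\ \ge0 .
\]
It is large when $T$ is tangent to directions in which $X$ has features much smaller than $\rho$.

\begin{lem}\label{lem:var}
Let $v=U_\rho+b$ be a stratified field with $b$ Lipschitz, and let $\chi$ be a Lipschitz stratified field. For Lipschitz functions $\phi\ge0$ and $f$,
\begin{gather}
\int\big(\phi\,\vartheta_\rho+\nabla^T\phi\cdot v\big)\,d\mu\le C(1+\Lip b)\int\phi\,d\mu,\label{eq:var1}\\
\Big|\int\nabla^Tf\cdot\chi\,d\mu\Big|\le m\int|f|\lip\chi\,d\mu.\label{eq:var2}
\end{gather}
\end{lem}

\begin{proof}
By approximation we may assume that $\phi$ and $f$ are smooth. By \eqref{eq:U}, the field $-\phi v$ is log-Lipschitz on $X$, so its integral curves are unique. They exist within each stratum, and by uniqueness they cannot leave it. Let $\Psi_s$ be the flow.

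Since $\phi\ge0$ and $I-\Pi_r\ge0$, \eqref{eq:U} gives $\big((\phi v)(a)-(\phi v)(a')\big)\cdot(a-a')\ge-C'|a-a'|^2$. So $\Lip\Psi_s\le e^{C's}$ for $s\ge0$, and $\Psi_{s\#}T$ is a competitor for $T$. If $J\Psi_s$ is the tangential Jacobian, then $(J\Psi_s-1)/s$ is bounded above and has nonnegative integral.

Near $a$, on its stratum, $\phi v$ is the sum of the $C^1$ map $\phi\,(U_\rho+b(a))$ and the map $\phi\,(b-b(a))$. Therefore, at $a$,
\[
\limsup_{s\to0}\frac{J\Psi_s-1}s\le-\phi\tr(DU_\rho\,\xi)-\nabla^T\phi\cdot v+m\,\phi\Lip b .
\]
By \eqref{eq:scales}, $\tr(DU_\rho\,\xi)=\vartheta_\rho+O(1)$. Fatou's lemma gives \eqref{eq:var1}. The same argument for the flows of $\pm f\chi$ gives \eqref{eq:var2}.
\end{proof}

\begin{prop}\label{prop:FK}
Let $\psi\ge0$ be Lipschitz, and let $V=\mu(\psi>0)$. For $0<\rho\le1/2$,
\[
\log\frac{\rho^m}V\int\psi^2d\mu\le\int\psi^2\vartheta_\rho\,d\mu+C\int\big(\psi^2+\rho^2|\nabla^T\psi|^2\big)\,d\mu .
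\]
\end{prop}

It will be essential that the coefficient of $\vartheta_\rho$ is exactly one. The proof follows the entropy of $\psi^2\mu$ under Gaussian smoothing.

\begin{proof}
Normalize so that $\psi^2\mu$ is a probability measure, with expectation $\E$. We may assume $\E\vartheta_\rho<\infty$. Let $f_r(x)=\int e^{-|a-x|^2/2r^2}\psi^2d\mu(a)$. Let $\E_{x,r}$ be the expectation for the probability measure $f_r(x)^{-1}e^{-|a-x|^2/2r^2}\psi^2\mu$, and $\Var_{x,r}$ the total variance of $a$ for it. Put $\eps_r=e_r+r|\nabla^T\psi|/\psi$. We first show that
\begin{equation}\label{eq:variance}
r^{-2}\Var_{x,r}\ge m-\E_{x,r}\Big[\tr\xi(I-\Pi_r)+C(\eps_r+\eps_r^2)\big(1+|a-x|/r\big)^4\Big].
\end{equation}

Rescale so that $x=0$ and $r=1$, and drop the index $r$. Let $b=\E_{0,1}a$ and $G=e^{-|a|^2/2}$. By \eqref{eq:scales},
\[
\nabla\big((1+u\cdot a)G\big)=G\,\big(-\Pi a+O(e\,(1+|a|)^2)\big)\quad\text{on }X .
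\]
Apply \eqref{eq:var2} to the $i$-th column of $A$ and to $f=(a-2b)_i(1+u\cdot a)G\psi^2$, and sum over $i$:
\[
\E_{0,1}\tr\xi\Pi\le\E_{0,1}\big[\xi\Pi a\cdot\Pi(a-2b)+C\eps(1+|a|)^2(1+|a|+|a-b|)\big].
\]
Put $t=|\xi\Pi a|\le|a|$. The first term in the bracket is at most $2t|a-b|-t^2=|a-b|^2-(|a-b|-t)^2$. The second is at most $(|a-b|-t)^2+C(\eps+\eps^2)(1+|a|)^4$. This proves \eqref{eq:variance}.

Let $\mathbf a$ have law $\psi^2\mu$, let $\mathbf z$ be an independent standard Gaussian vector, and put $\mathcal I(r)=-\E\log f_r(\mathbf a+r\mathbf z)\ge0$. De Bruijn's identity, in the form given in \cite{GSV}, reads $-r\mathcal I'(r)=r^{-2}\,\E\Var_{\mathbf a+r\mathbf z,r}$. The measure behind $\E_{x,r}$ is the law of $\mathbf a$ given $\mathbf a+r\mathbf z=x$. So integrating \eqref{eq:variance} gives, for $r<\rho$,
\begin{equation}\label{eq:entlow}
\mathcal I(r)\ge m\log(\rho/r)-\E\vartheta_\rho-C-C\rho^2\int|\nabla^T\psi|^2d\mu .
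\end{equation}

For an upper bound, note that $r\partial_r\log(r^{-m}f_r(x))\ge r^{-2}\Var_{x,r}-m$. Also, for every $a$,
\[
\int\frac{e^{-|a-x|^2/2r^2}(1+|a-x|/r)^4}{f_r(x)}\,\psi^2d\mu(x)\le C,
\]
because on each cube of side $r$ the function $f_r$ is at least a fixed multiple of the $\psi^2\mu$ measure of that cube. Finally $\liminf_{r\to0}r^{-m}f_r\ge c\psi^2$ almost everywhere, since $T$ has density at least one. With \eqref{eq:variance} and Jensen's inequality, these facts give
\begin{align*}
\E\log\big(r^{-m}f_r(\mathbf a)\big)&\ge\E\log(c\psi^2)-C\,\E\Big[\vartheta_r+\int_0^r(\eps_s+\eps_s^2)\frac{ds}s\Big]\\
&\ge-\log V-C-o(1)
\end{align*}
as $r\to0$. Since $f_r(\mathbf a+r\mathbf z)\ge e^{-|\mathbf z|^2}f_{r/\sqrt2}(\mathbf a)$, we get $\mathcal I(r)\le m\log(1/r)+\log V+C+o(1)$. Compare this with \eqref{eq:entlow}.
\end{proof}

\begin{cor}\label{cor:lower}
There are $N_0$ and $c>0$ such that $\mu(B(a,r))\ge cr^{N_0}$ whenever $a\in\spt T$, $r\le1$, and $B(a,r)$ does not meet $\spt\partial T$.
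\end{cor}

\begin{proof}
Use \eqref{eq:var1} with $v=v_\rho$ and $\phi=\psi^2$ in Proposition \ref{prop:FK}. For a suitable $N_0$,
\[
\log(\rho^{N_0-1}/V)\int\psi^2d\mu\le C\rho^2\int|\nabla^T\psi|^2d\mu .
\]
If $V\le2^{-N_0}$, the choice $\rho=V^{1/N_0}$ gives $\int\psi^2d\mu\le CV^{2/N_0}\int|\nabla^T\psi|^2d\mu$. So the masses $V_k=\mu(B(a,r/2+2^{-k-1}r))$ satisfy $V_{k+1}\le C4^kr^{-2}V_k^{1+2/N_0}$. If $V_0<cr^{N_0}$ with $c$ small, then $V_k\to0$, which contradicts $a\in\spt T$.
\end{proof}

\section{Projection onto a Cell}\label{sec:proj}

Fix a cell $S$, a piece $Z\subset N^*S$ and a point $(p,\lambda_0)\in Z$. Fix also a Lipschitz map $\zeta=(z_\zeta,\lambda_\zeta)$ from a neighborhood of $p$ in $S$ to $Z$, with $\zeta(p)=(p,\lambda_0)$. It will serve as an approximation of $\zeta_T$, and we put
\[
\beta(a)=|\zeta_T(a)-\zeta(\pi a)|.
\]
We work in a small neighborhood of $p$, and constants may depend on $\zeta$.

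We first identify $X$ with a product. Let $Y=X_p$. Let $h_z$ and $k_\zeta$ be the trivializations of Lemma \ref{lem:triv} along $S$ and along $Z$, based at $p$ and at $(p,\lambda_0)$. For $a=(z,w)\in X$, with $\zeta=\zeta(\pi a)$, put
\[
w_1=h_{z_\zeta}h_z^{-1}(w),\qquad \hat w=k_\zeta^{-1}(w_1)\in Y .
\]
Then $(\pi,\hat w)$ is a bilipschitz homeomorphism onto a neighborhood of $(p,0)$ in $S\times Y$. Indeed, $\pi a$ and $\hat w$ determine $y=h_z^{-1}(w)$. They then determine $z$ by the contraction principle, because $z\mapsto\pi(z,h_zy)-z$ has Lipschitz constant $O(|y|)$.

Admissibility gives $|\hat w|\simeq d$ and $|w_1-w|\le Cd\,(|z_\zeta-\pi a|+d)$. It also shows that each of $|\hat w(a)-\hat w(a')|$ and $|w(a)-w(a')|$ is at most $C$ times the other plus $Cd(a)|a-a'|$. Let $R_t$ be the contraction given by (C) for $Y$ and $\{\lambda_0\le0\}$. The positive and negative parts of a linear form are multiples of the distances to its two half-spaces, so
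\[
\lambda_\zeta(w_1)^\pm\simeq\lambda_0(\hat w)^\pm,\qquad \lambda_0(R_ty)^+\le C\lambda_0(y)^+ .
\]

Put $\sigma=|\nabla^T\hat w|$, so that $|\nabla^Td|\le C(\sigma+d)$. Define the measures
\[
\nu=\big(\sigma^2+\lambda_0(\hat w)^+\big)\mu,\qquad
\omega=\big(d^2+\beta d+\lambda_0(\hat w)^-\big)\mu .
\]
The first is the mass saved by projecting onto $S$, and the second collects the errors. Let $J$ be the tangential Jacobian of $\pi$ on $T$.

\begin{lem}\label{lem:jac}
We have $c\nu-C\omega\le(1-J)\mu\le C(\nu+\omega)$.

Let $y:X\to Y$ be a small Lipschitz map whose tangential differential is bounded by $C$ on a hyperplane of almost every tangent plane. Define $\Psi:X\to X$ by $\pi\circ\Psi=\pi$ and $\hat w\circ\Psi=y$. Then $J\Psi=J$ almost everywhere on $\{y=0\}$, and
\[
J\Psi\le J+C\big(|\nabla^Ty|^2+|y|^2+\beta|y|+\lambda_0(y)^++\sigma^2+d^2\big)-c\lambda_0(y)^- .
\]
\end{lem}

\begin{proof}
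Let $\Pi$ be the projection onto $T_{\pi a}S$, and let $B_v$ be the shape operator of a normal vector $v$. Then $D\pi(a)=(I-B_{a-\pi a})^{-1}\Pi$. The Jacobian $J_0$ of $\Pi$ on the tangent plane satisfies $1-J_0\simeq|(I-\Pi)\xi|^2$. Each of $|(I-\Pi)\xi|$ and $\sigma$ is at most $C$ times the other plus $Cd$. Writing $\zeta_T=(\pi a,\lambda_T)$ and expanding, we find
\[
1-J=(1+O(d))(1-J_0)+\lambda_T(w)+O(d^2).
\]
Since $\lambda_T(w)=\lambda_\zeta(w_1)+O(\beta d+d^2)$, the first assertion follows.

Next, $\Pi\,D\Psi=(I-B_{\Psi a-\pi a})D\pi$, and its Jacobian is
\[
J+\lambda_T(w(\Psi a))+O\big(|y|(\sigma^2+d+|y|)\big).
\]
The remaining part $(I-\Pi)D\Psi$ is $O(|\nabla^Ty|+|y|)$. If $\sigma$ and $|\nabla^Ty|$ are small, then $J\ge1/2$, so this part contributes only quadratically. The estimate then follows as above. Otherwise it follows from $J\Psi\le C(1+|\nabla^Ty|)$.
\end{proof}

\begin{prop}\label{prop:comp}
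Let $0\le\phi\le1$ be Lipschitz and supported near $p$. Then
\begin{gather}
\nu(\phi=1)\le C\nu(0<\phi<1)+C\int d^2|\nabla^T\phi|^2d\mu+C\omega(\phi>0),\label{eq:hole}\\
\int\phi\,d\mu\le C\int\big(d+\mu(\phi>0)^{1/m}\big)\,|\nabla^T\phi|\,d\mu .\label{eq:sob}
\end{gather}
\end{prop}

\begin{proof}
For \eqref{eq:hole}, compare $T$ with $\Psi_\#T$ for $y=R_{1-\phi}(\hat w)$. Here $|\nabla^Ty|\le C(\sigma+d|\nabla^T\phi|)$, and Lemma \ref{lem:jac} applies.

For \eqref{eq:sob}, let $T_t=T\rs\{\phi>t\}$ and $V=\mu(\phi>0)$. The contraction $R$ moves $\partial T_t$ into $S$ and sweeps out mass at most $C\int d\;d\|\partial T_t\|$. The cycle $\pi_\#\partial T_t$ bounds $\pi_\#T_t$, which has mass at most $CV$. Combining this with the isoperimetric inequality in $S$, or with integrality if $m=1$, it has a filling of mass at most $CV^{1/m}\M(\partial T_t)$. Our neighborhood is Lipschitz contractible, so minimality gives
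\[
\M(T_t)\le C\int(d+V^{1/m})\,d\|\partial T_t\| .
\]
Integrate in $t$ and use the coarea formula.
\end{proof}

Let $W_\rho=\{f<\rho\}$ be sublevel sets of a $1$-Lipschitz function, compactly contained in our neighborhood. Add a multiple of $\nu(\phi=1)$ to both sides of \eqref{eq:hole}, and apply (I). This ``hole filling'' argument gives
\begin{equation}\label{eq:cacc}
\nu(W_\rho)\le C(\rho'-\rho)^{-2}\int_{W_{\rho'}}d^2\,d\mu+C\omega(W_{\rho'})\qquad\text{for }\rho<\rho' .
\end{equation}

\section{Thin Parts of a Minimizer}\label{sec:thin}

\begin{prop}\label{prop:thin}
For $\HH^m$-almost every $p\in S\cap\spt T$ there are $\gamma\in(0,1)$, $c>0$ and $N$ such that, for small $r$ and all $a\in\spt T\cap B(p,r)$,
\begin{gather}
d(a)\le|a-p|^{1+\gamma},\label{eq:tangent}\\
\mu(B(a,\rho))\ge c\,r^m(\rho/r)^N\qquad\text{for }0<\rho\le r.\label{eq:polylow}
\end{gather}
\end{prop}

The proof improves an exponent. Suppose that balls of radius $h$ at height $h$ above $S$ have mass $h^t$, with $t>m$. Then $\vartheta$ is large there, which forces the total mass at that height to decay like $h^{t-m+1}$. A typical point sees a fraction of about $h^m$ of the total. So $t$ improves by almost one.

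\begin{proof}
We work near a point $p_0\in S$. We use Section \ref{sec:proj} with a constant map $\zeta$, so that $\omega\le C\,d\,\mu$. We use Section \ref{sec:lower} with a stratification in which $S$ is open in a stratum.

We will twice use the following fact. Let $\mu_h$ be finite measures indexed by dyadic $h\le1$, and let $\theta,\eps>0$. Then, for $\HH^m$-almost every $p$,
\begin{equation}\label{eq:BC}
\mu_h(B(p,h^\theta))\le h^{m\theta-\eps}\mu_h(\R^n)\qquad\text{for all small }h .
\end{equation}
Indeed, the points where this fails for a given $h$ are covered by $h^{\eps-m\theta}$ balls of radius $5h^\theta$, and $\sum_h h^\eps<\infty$.

For a small $\gamma_0\le1/(4m)$, chosen below, say that $p$ satisfies $(H_t)$ if
\[
\mu\big(\{h\le d\le4h\}\cap B(p,h^{1-\gamma})\big)=O(h^t)\qquad\text{for every }0<\gamma<\gamma_0 .
\]
It suffices to check this for dyadic $h$ and rational $\gamma$.

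\begin{claim}
For some $t>m$, almost every $p\in S$ near $p_0$ satisfies $(H_t)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $W_k=\{d<2^{-k}\}\cap B(p_0,r_0+2^{-k/2})$, with $r_0$ small. A product cutoff in \eqref{eq:hole} gives $\nu(W_{k+1})\le C\nu(W_k\setminus W_{k+1})+C2^{-k}$. Hence $\nu(W_k)\le C2^{-3\alpha k}$ for some $\alpha\in(0,1)$.

By the density theorems, almost every $p\in S$ has $\mu(B(p,R))=O(R^m)$ and $\mu(B(p,R)\setminus S)=o(R^m)$. By \eqref{eq:BC} and Cauchy--Schwarz, almost every $p$ also has $\int_{B(p,R)}|\nabla^Td|\,d\mu=O(R^{m+\alpha})$.

Let $\psi$ be a cutoff equal to $1$ on $[1,4]$ and supported in $[1/2,5]$, and put $M(R)=\int_{B(p,R)}\psi(d/h)\,d\mu$. For $h^{1-\gamma_0}\le R\le h^{1-2\gamma_0}$, \eqref{eq:sob} gives
\[
M(R)\le o(1)\big(M(2R)+R^{m+1+\alpha}/h\big)\qquad\text{as }h\to0 .
\]
Iterate this across the range of $R$, which takes a multiple of $\log(1/h)$ steps. If $(1-2\gamma_0)(m+1+\alpha)\ge m+1+\alpha/2$, we get $M(h^{1-\gamma_0})=O(h^{m+\alpha/2})$.
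\end{proof}

\begin{claim}
If $t>m$, then almost every point that satisfies $(H_t)$ satisfies $(H_{t+1/2})$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\gamma<\gamma'<\gamma_0$. By taking countable unions, we may restrict to a set $K$ of points at which the bound in $(H_t)$ holds for $\gamma'$ with uniform constants. Put $L=\log(1/d)$.

The field $v_{1/2}$ is locally Lipschitz on $S$. By (L), we may subtract a Lipschitz stratified field from it to get a field $v$ that vanishes on $S$ near $p_0$. By \eqref{eq:U} and the definition of $\Pi_r$,
\[
v=L\,d\,\nabla d+O(d),\qquad \vartheta_{1/2}\ge\vartheta_d+L|\nabla^Td|^2-C ,
\]
where $\vartheta_d$ stands for $\vartheta_{d(a)}(a)$.

Let $\eps>0$ be small, and put $t'=t-m+1-2\eps>1$. Let $\psi_0$ be a cutoff equal to $1$ near $\overline K$. For a large number $j$, set
\[
\chi=\dist(\cdot,K)/d^{1-\gamma},\qquad \phi=\psi_0^2\,e^{-\chi}\min(d^{-t'},jd^2).
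\]
Both $\phi$ and $\sqrt\phi$ are Lipschitz. The constants below do not depend on $j$. All terms that contain $\nabla\psi_0$ are bounded, and so are all terms in the region $\chi\ge(t'+10)L$. Apart from these,
\[
d\,\nabla^T\phi=\phi\,\big[(\theta+(1-\gamma)\chi)\nabla^T d+O(d^\gamma)\big],\qquad\theta\in\{-t',2\}.
\]
Since $(1-\gamma)L|\nabla^Td|^2-C|\nabla^Td|\ge-C/L$, we get $\nabla^T\phi\cdot v\ge-\phi\,(t'L|\nabla^Td|^2+C)-C$. So \eqref{eq:var1} gives
\begin{equation}\label{eq:up}
\int\phi\,\vartheta_d\,d\mu\le(t'-1)\int L\phi\,d\mu+C\int\phi\,d\mu+C .
\end{equation}

For the opposite estimate, take a Whitney partition $\sum\eta_k^2=1$ off $S$, with $h_k\le d\le4h_k$ on $\spt\eta_k$. Apply Proposition \ref{prop:FK} to $\psi_k=(\eta_k\sqrt\phi-h_k)^+$, with $\rho=h_k^{1+\eps/2m}$. Where $\psi_k>0$ we have $\chi\le CL$. So for small $h_k$ this set lies within $h_k^{1-\gamma'}$ of a point of $K$, and its measure is at most $Ch_k^t$. On it, $|\nabla^T\psi_k|\le CL\sqrt\phi/h_k$. Also $\psi_k^2\ge(1-\eps')\eta_k^2\phi-h_k^2/\eps'$ for every $\eps'>0$. Summing over $k$, we obtain
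\begin{equation}\label{eq:down}
(t-m-\eps)\int L\phi\,d\mu\le\int\phi\,\vartheta_d\,d\mu+C\int\phi\,d\mu+C .
\end{equation}

By \eqref{eq:up} and \eqref{eq:down}, $\eps\int L\phi\,d\mu\le C\int\phi\,d\mu+C$. Since $\phi$ is bounded wherever $L$ is, it follows that $\int\phi\,d\mu\le C$. Letting $j\to\infty$, we find
\[
\mu\big(h\le d\le4h,\ \dist(\cdot,K)\le h^{1-\gamma}\big)\le Ch^{t'} .
\]
Now \eqref{eq:BC} gives the exponent $t'+m(1-\gamma)-\eps\ge t+1/2$ at almost every point of $K$.
\end{proof}

Thus almost every $p$ satisfies $(H_t)$ for all $t$. Fix $\gamma<\gamma_0$. If $a\in\spt T$ is close to $p$ and $2h=d(a)>|a-p|^{1+\gamma}$, then $B(a,h)$ lies in the set that appears in $(H_t)$. This contradicts Corollary \ref{cor:lower}, and so \eqref{eq:tangent} holds.

Next suppose $r^{1+\gamma/2}\le\rho\le r$ and $\mu(B(a,\rho))\le\eps\rho^m$. By \eqref{eq:sob} and \eqref{eq:tangent},
\[
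\mu(B(a,\rho/2))\le C\big(\eps^{1/m}+r^{1+\gamma}/\rho\big)\,\mu(B(a,\rho)).
\]
For small $\eps$ this can be iterated down to the radius $r^{1+3\gamma/4}$, where it contradicts Corollary \ref{cor:lower}. Hence $\mu(B(a,\rho))\ge c\rho^m$ in this range. For $\rho<r^{1+\gamma/2}$ we have $\rho\ge(\rho/r)^{1+2/\gamma}$, and \eqref{eq:polylow} follows from Corollary \ref{cor:lower}.
\end{proof}

By \eqref{eq:polylow}, $\mu$ has positive lower density at $\HH^m$-almost every point of its support. So $\mu$-null subsets of the support are $\HH^m$-null. It therefore suffices to prove Theorem \ref{thm:main} at a point $p\in S$ with the following properties, which we fix until Section \ref{sec:generic}.
\begin{itemize}
\item The estimates \eqref{eq:tangent} and \eqref{eq:polylow} hold.
\item $T$ has an approximate tangent plane at $p$, contained in $T_pS$, with multiplicity $Q\ge1$, and $p$ is a Lebesgue point of $\vec T$.
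\item With $Z$ the piece containing $\zeta_T(p)=(p,\lambda_0)$, the set of $a\in S$ that have multiplicity $Q$ and $\zeta_T(a)\in Z$ has $\mu$-density one at $p$.
\end{itemize}
Take $p=0$ with tangent plane $\R^m\times\{0\}$, and let $\bar x$ be the projection onto this plane. By \eqref{eq:polylow}, the dilations of $\spt T$ converge to the plane. Let $C_r$ be the part of $\{|\bar x|<r\}$ in a fixed small ball about $p$.

\section{Approximation by Minimal Discs}\label{sec:discs}

If $P$ is a graph over a domain in $\R^m$, let $P(a)$ be its point over $\bar x(a)$, and let $\vec P(a)$ be its orientation there.

\begin{dfn}
A \emph{disc} of radius $r$ is a closed geodesic ball $P$ of radius $r$ in a minimal $m$-dimensional submanifold of $S$. We require it to be centered at a point with $\bar x=0$, and to be the graph of a map $h$ with $|h|\le r/10$ and $|Dh|\le1/10$. Put
\begin{gather*}
\kappa(P)=r+\sum_{k=2}^{10}r^{k-1}\sup|D^kh|,\\
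\A(P)=r^{-m-2}\int_{C_{2r}\cap\{\bar x\in\bar x(P)\}}|a-P(a)|^2d\mu .
\end{gather*}
\end{dfn}

In this section $P$ is a disc with $\A(P)\le\delta^2$, where $\delta$ and $\kappa=\kappa(P)$ are small. Then $|h|/r+|Dh|$ is automatically small. Put
\[
\eta=1/\log(1/\delta).
\]
We write $A\lesssim B$ if $A\le C\eta^{-C}B$. By \eqref{eq:polylow}, outside a collar of width $\eta r/2$ the support over $P$ lies within $\delta^{c_0}r$ of $P$, where $c_0=1/(N+2)$.

We measure lengths in units of $r$. Thus $\tilde d=d/r$, and $\tilde\mu,\tilde\nu,\tilde\omega$ denote $r^{-m}$ times $\mu,\nu,\omega$. On the dilated cell we use Fermi coordinates $(x,y)$ about $P$. Here $x\in B_1\subset\R^m$ is a normal coordinate on $P$, and $y$ refers to a radially parallel normal frame. The metric is within $C\kappa$ of the Euclidean one in $C^4$. For $\rho\le1-\eta$, let $\CC_\rho$ be the tube $\{|x\circ\pi|<\rho\}$.

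Let $T'$ be the dilated current $\pi_\#(T\rs\CC_{1-\eta})$. It has no boundary in the tube, and $x_\#T'=Q\llbracket B_{1-\eta}\rrbracket$. Let $\mu'$ be its Euclidean mass measure in the coordinates $(x,y)$, and let $s=|\vec T'-e_1\wedge\dots\wedge e_m|$ in these coordinates. For $E\subset B_{1-\eta}$, $\int_E$ means integration over $\{x\in E\}$. Then
\begin{equation}\label{eq:excess}
\int_Ed\mu'=Q|E|+\tfrac12\int_Es^2d\mu' .
\end{equation}
Let $\Omega$ be the pullback by $x$ of the volume form of $P$. Since $P$ is minimal, $|\Omega|=1+O(|y|^2)$. So for unit simple $m$-vectors $v$ tangent to $S$, with $s$ defined as above,
\begin{equation}\label{eq:calib}
cs^2-C|y|^2\le1-\Omega(v)\le Cs^2+C|y|^2 .
\end{equation}

\begin{lem}\label{lem:almost}
Let $1/4\le\rho<\rho'\le1-\eta$, and put
\[
\eps=(\rho'-\rho)^{-2}\int_{\CC_{\rho'}}\tilde d^2d\tilde\mu+\tilde\omega(\CC_{\rho'}).
\]
Then $\tilde\nu(\CC_\rho)\le C\eps$. Over $B_\rho$, the current $T'$ minimizes mass in the dilated cell up to an error $C\eps$, and $\|T'\|$ differs from $\pi_\#\tilde\mu$ by a measure of mass at most $C\eps$. Moreover,
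\begin{equation}\label{eq:tilt}
\int_{B_\rho}s^2d\mu'+\int_{\CC_\rho}|\vec T-\vec P|^2d\tilde\mu\le C(\rho'-\rho)^{-2}\delta^2+C\tilde\omega(\CC_{\rho'}).
\end{equation}
\end{lem}

\begin{proof}
We use intermediate radii freely. The first assertion is \eqref{eq:cacc}. In Lemma \ref{lem:jac}, take the map $R_{1-\phi}(\hat w)$ with $\phi=1$ on $\CC_\rho$. Comparing $T$ with $\Psi_\#T+\partial R$, for an integral current $R$ in $S$, gives
\[
\tilde\mu(\CC_\rho)\le\M(T'\rs\CC_\rho+\partial R)+C\eps .
\]
Also $\|T'\|\le\pi_\#(J\tilde\mu)$ and $\int_{\CC_\rho}|1-J|\,d\tilde\mu\le C\eps$. These prove the next two assertions.

Now compare $T'$ with its image under $(x,y)\mapsto(x,(1-\phi(x))y)$, for a cutoff $\phi$. This map preserves $\Omega$. So \eqref{eq:calib}, hole filling and (I) bound the first term in \eqref{eq:tilt}. The same bound then holds for
\[
\int_{\CC_\rho}\big(1-\pi^*\Omega(\vec T)\big)\,d\tilde\mu=\tilde\mu(\CC_\rho)-(T'\rs\CC_\rho)(\Omega).
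\]
Finally $1-\pi^*\Omega(\vec T)=(1-J)+J(1-\Omega(v))$, where $v$ is the direction of $\pi_*\vec T$. So \eqref{eq:calib} and the bound on $\tilde\nu$ give the estimate for the second term.
\end{proof}

\begin{prop}\label{prop:refit}
For each $c>0$ there is $\tau>0$ such that the following holds when $\delta$ and $\kappa$ are small. Suppose that $\A(P)\le\delta^2$ and
\begin{equation}\label{eq:hyp}
\int_{\CC_{1-3\eta}}\tilde d^2d\tilde\mu+\tilde\omega(\CC_{1-3\eta})\le\delta^{2+c}.
\end{equation}
Then there is a minimal graph $P'=\{y=h'(x)\}$ over $B_{1-10\eta}$ with $\|h'\|_{C^k}\lesssim\delta$ for every $k$. Its discs $P'_\rho$ of radius $\rho r$ have these properties.
\begin{enumerate}
\item $\A(P'_{1/4})\le o(1)\,\delta^2$, where $o(1)\to0$ as $r,\delta\to0$.
\item Let $\delta^\tau\le\rho\le1-10\eta$ and $\delta^{1+\tau}\le\delta_1\le\delta$. Suppose that, for some Borel map $k$,
\[
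\int_{\CC_\rho}|y-k(x)|^2d\tilde\mu\le\rho^{m+2}\delta_1^2 .
\]
Then, for $0\le\theta\le1$ and $\rho'=(1-20\eta)\rho^\theta$,
\[
\A(P'_{\rho'})\lesssim\delta_1^{2\theta}\,\delta^{2(1-\theta)-C\kappa}.
\]
\end{enumerate}
\end{prop}

We approximate $T'$ by a $Q$-valued graph. Its average is very close to a minimal graph, which will be $P'$. Its remaining part satisfies a three circles inequality.

\begin{proof}
We may assume $c\le c_0$. Put $\eps=c/(10m)$. By Lemma \ref{lem:almost}, over $B_{1-4\eta}$ the current $T'$ is minimizing up to an error $\lesssim\delta^{2+c}$, and $\int s^2d\mu'\lesssim\delta^2$.

\emph{Step 1: Lipschitz approximation.} For $\delta^{2\eps}\le t\le\delta^\eps$, let $K_t$ be the set of $x\in B_{1-5\eta}$ such that $\int_Bs\,d\mu'\le4Qt|B|$ for all balls $B$ about $x$ of radius less than $\eta$. By \eqref{eq:excess}, a ball that violates this has $\int_{B,\,s>t}s\,d\mu'\ge t|B|$. In particular its radius is at most $\rho_0=\delta^{1/m}$. So Vitali's covering lemma and \eqref{eq:excess} give, for $\rho\le1-5\eta$,
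\begin{equation}\label{eq:bad}
|B_\rho\setminus K_t|+\int_{B_\rho\setminus K_t}d\mu'\le\frac Ct\int_{B_{\rho+\rho_0},\,s>t}s\,d\mu'\lesssim\frac{\delta^2}{t^2}.
\end{equation}

At almost every $x\in K_t$, the slice of $T'$ has degree $Q$ and mass less than $Q+1$. So it is a sum of $Q$ points. For a $1$-Lipschitz function $\psi(y)$, the value of the slice on $\psi$ is a $BV$ function of $x$, with variation at most $Cx_\#(s\mu')$. This follows by testing $\partial T'=0$ with $\psi(y)$ times an $(m-1)$-form in $x$. The maximal function estimate for $BV$ functions now shows that the slices are $Ct$-Lipschitz on $K_t$; for distant points, use $|y|\le C\delta^c$. Extend them to a $Q$-valued map $f_t$ with $\Lip f_t\le Ct$ and $|f_t|\le C\delta^c$ \cite{DSQ}. Since $x_\#\mu'$ is absolutely continuous on $K_t$, the current $T'$ equals the graph of $f_t$ over $K_t$.

Over $B_\rho$, replace $T'$ by this graph. Join the two boundaries by contracting their difference vertically to $y=0$. By \eqref{eq:bad}, the cost of the join is $\lesssim\delta^{2+c}/t^2$ on average over $\rho$ in an interval of length $\eta$. By almost minimality and \eqref{eq:calib},
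\[
\int_{B_\rho\setminus K_t}s^2d\mu'\le Ct^2|B_\rho\setminus K_t|+\mathrm{err}(\rho),
\]
where $\mathrm{err}(\rho)$ has average at most $\delta^{2+c/2}$. Over $K_t$ we have $s\le Ct$.

Let $\Phi(t)$ be the average of $\int_{B_\rho}s(s-t)^+d\mu'$ over $\rho\in[1-6\eta,1-5\eta]$. The shift by $\rho_0$ in \eqref{eq:bad} changes the averaged estimate by $\lesssim\rho_0\delta^2$. Hence
\[
\Phi(t)\le-Ct\,\Phi'(t)+\delta^{2+\eps}.
\]
So $t^{1/C}(\Phi(t)-\delta^{2+\eps})$ is nonincreasing. Since $\Phi(\delta^{2\eps})\lesssim\delta^2$, we get $\Phi(\delta^\eps/2)\le\delta^{2+2\tau_1}$ for some $\tau_1\in(0,\eps/4)$.

From now on take $t=\delta^\eps$ and $f=f_t$. By \eqref{eq:bad}, the Dirichlet energy of $f$ on $B_{1-7\eta}\setminus K_t$ is at most $C\delta^{2+2\tau_1}$. In particular $\|f\|_{W^{1,2}(B_{1-7\eta})}\lesssim\delta$.

\emph{Step 2: the linear problem.} Let $\QQ(f)=\int_{B_{1-7\eta}}\mathcal L\,d\mathrm{vol}_P$ be the second variation form of $P$, summed over the $Q$ values:
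\[
\mathcal L=\sum_i\big(|\nabla^\perp f_i|^2+\mathcal B(f_i,f_i)\big),\qquad\|\mathcal B\|_{C^2}\le C\kappa .
\]
Let $f'$ agree with $f$ outside $B_{1-8\eta}$, with $\sup|f'|+\Lip f'\le\delta^{\eps/2}$ and $\|f'\|_{W^{1,2}}\lesssim\delta$. Use its graph as a competitor as in Step 1, and expand both areas to second order. This gives
\begin{equation}\label{eq:Qmin}
\QQ(f)\le\QQ(f')+\delta^{2+\tau_1}.
\end{equation}
Write $f=\bar f+g$, where $\bar f$ is the average of the values. Then $\QQ(f)=Q\,\QQ(\bar f)+\QQ(g)$, so the two parts may be varied separately.

Adding $\pm\delta^{1+\tau_1/2}\psi$ to $\bar f$ gives $|\QQ(\bar f,\psi)|\le C\delta^{1+\tau_1/2}\Lip\psi$ for $\psi$ that vanish outside $B_{1-8\eta}$. Let $h_0$ be the Jacobi field on this ball with the boundary values of $\bar f$, and let $u=\bar f-h_0$, extended by zero. Then $\|u\|_{W^{1,2}}\lesssim\delta$. Take for $\psi$ the solution of the Jacobi equation with zero boundary values whose right side is the mollification of $u$ at scale $\ell$. Then $\Lip\psi\le C\ell^{-m/2}\|u\|_2$, and so
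\[
\|u\|_2\le C\delta^{1+\tau_1/2}\ell^{-m/2}+C\ell\|Du\|_2 .
\]
A suitable $\ell$ gives $\|u\|_2\le\delta^{1+\tau_2}$ for some $\tau_2\in(0,\tau_1/4)$. By the implicit function theorem and interior Schauder estimates, there is a minimal graph $h'$ over $B_{1-10\eta}$ with $|h'-h_0|\lesssim\delta^2$ and $\|h'\|_{C^k}\lesssim\delta$. This defines $P'$.

By \eqref{eq:bad}, Lemma \ref{lem:almost} and $|y|\le C\delta^c$, for $\rho\le1-10\eta$ and every Borel map $k$,
\begin{gather}
\int_{\CC_\rho}\big(|y-h'(x)|^2+\tilde d^2\big)d\tilde\mu\le C\int_{B_\rho}|g|^2+\delta^{2+\tau_2},\label{eq:g1}\\
\int_{B_\rho}|g|^2\le C\int_{\CC_\rho}|y-k(x)|^2d\tilde\mu+\delta^{2+\tau_2}.\label{eq:g2}
\end{gather}
Finally, apply \eqref{eq:Qmin} to $(1\pm\delta^{\tau_1/2}\psi)g$ and to $g\circ(\mathrm{id}\pm\delta^{\tau_1/2}V)$. Here the function $\psi$ and the field $V$ are bounded in $C^2$ and supported in $B_{1-8\eta}$. It follows that the corresponding outer and inner first variations of $\QQ$ at $g$ are $O(\delta^{2+\tau_2})$.

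\emph{Step 3: proof of (1).} The outer variation and \eqref{eq:g2} give $\int_{B_{1/2}}|Dg|^2\le C\delta^2$. By the choice of $p$, the slice of $T'$ is a single point of multiplicity $Q$ for all $x$ outside a set of measure $o(1)$. So $g$ vanishes outside a set of measure $o(1)$. The Sobolev--Poincar\'e inequality gives $\int_{B_{1/2}}|g|^2\le o(1)\delta^2$, and (1) follows from \eqref{eq:g1}.

\emph{Step 4: proof of (2).} For $\rho\le R\le R_1=1-10\eta$, put $q=(1-|x|^2/R^2)^+$ and $g_x=x\cdot\nabla g$. With integrals taken for the volume of $P$, and $\mathcal L$ evaluated on $g$, set
\begin{gather*}
H=R^{-m}\!\int q^3|g|^2,\qquad I=R^{-m}\!\int q^3g\cdot g_x,\\
G=R^{-m}\!\int q^3|g_x|^2,\qquad D=\tfrac14R^{2-m}\!\int q^4\mathcal L .
\end{gather*}
Let $H_*=H+\rho^2\delta_1^2$, and let a dot denote $R\,d/dR$. We differentiate $H$, and use the variations $\psi=R^8q^4$ and $V=\psi x$. In our coordinates, the radial covariant derivative of $g$ is exactly $g_x/|x|$. If $\tau$ is much smaller than $\tau_2$, we obtain
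\begin{align*}
\dot H&=2I+O(\kappa R)H,\\
D&=2I+O(\delta^\tau)H_*,\\
\dot D&=4G+O(\kappa R)(|D|+H)+O(\delta^\tau)H_* .
\end{align*}
Let $\mathcal N=D/H_*$, which is at least $-C\kappa$. Since $I^2\le H_*G$,
\[
\dot{\mathcal N}\ge-C(\kappa R+\delta^\tau)(\mathcal N+1).
\]
Put $\kappa'=\kappa+\eta$ and $\varphi=\log(H_*/R^2)$, so that $\dot\varphi=\mathcal N-2+O(\kappa')$. For $R<R'$ it follows that
\[
\dot\varphi(R)\le(1+C\kappa')\dot\varphi(R')+C'\kappa' .
\]
Let $R_2=\rho^\theta R_1^{1-\theta}$. Average this inequality in $\log R$ over $[\rho,R_2]$, and in $\log R'$ over $[R_2,R_1]$. For some $\theta'\in[0,1]$ with $|\theta'-\theta|\le C\kappa'$, we get
\[
\varphi(R_2)\le\theta'\varphi(\rho)+(1-\theta')\varphi(R_1)+C\kappa'\log(1/\delta).
\]
By \eqref{eq:g2}, $e^{\varphi(\rho)}\le C\delta_1^2$ and $e^{\varphi(R_1)}\le C\delta^2$. Therefore
\[
\int_{B_{(1-\eta)R_2}}|g|^2\lesssim R_2^{m+2}\,\delta_1^{2\theta}\,\delta^{2(1-\theta)-C\kappa}.
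\]
The support over $P'_{\rho'}$ lies in $\CC_{(1-\eta)R_2}$, because $\delta^{c_0}$ is much smaller than $\eta\rho$. So (2) follows from \eqref{eq:g1}.
\end{proof}

\section{Contact of Infinite Order}\label{sec:contact}

Let $P\subset S$ be a smooth $m$-dimensional submanifold through $p$, tangent to $T$ there. Say that $T$ has \emph{contact of order $\alpha$} with $P$ if
\[
\int_{C_r}\big(r^{-2}|a-P(a)|^2+|\vec T-\vec P|^2\big)\,d\mu=O(r^{m+2\alpha}).
\]
This always holds for $\alpha=0$. We raise $\alpha$ by improving the decay transverse to $S$ and the decay within $S$ in turn. For a map $\zeta$ as in Section \ref{sec:proj}, put
\[
u(r)=r^{-m-2}\int_{C_r}d^2\,d\mu,\qquad\EE(r)=u(r)+r^{-m}\omega(C_r).
\]

The function $t\mapsto\max\{\lambda_0(y)^-:y\in Y,\ |y|\le t\}$ is semi-algebraic. If it is $O(t^2)$, put $q=2$ and $\alpha_*=\infty$. Otherwise it is $\simeq t^q$ with $1\le q<2$, and we put $\alpha_*=q/(2-q)$.

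\begin{lem}\label{lem:vert}
Suppose that $T$ has contact of order $\alpha$ with $P$. Then $\dist(\zeta_P,Z)=O(|\bar x|^\alpha)$ along $P$, and $\alpha+\gamma\le\alpha_*$. For a suitable $\zeta$, we have $\EE(r)=O(r^{2\alpha+2\gamma})$.
\end{lem}

\begin{proof}
We have $\zeta_T\in Z$ on a set of density one. So, by Chebyshev's inequality, $\dist(\zeta_P,Z)\le Cr^\alpha$ over at least half of each small ball $B_r\subset\R^m$. A smooth function with this property has no Taylor term of degree less than $\alpha$. Applying this to local equations of $Z$ proves the first assertion.

Let $\zeta(z)$ be the point of $Z$ nearest to $\zeta_P(P(z))$. Then $\int_{C_r}\beta^2d\mu=O(r^{m+2\alpha})$, and so
\begin{equation}\label{eq:E}
\EE(r)\le Cu(r)+Cr^{2\alpha+2}+C(r^2u(r))^{q/2}.
\end{equation}

The current $\bar x_\#(T\rs d^2)$ is a $BV$ function on $B_r$, with variation at most $C\int_{C_r}d\,|\nabla^Td|\,d\mu$. It vanishes outside a set of measure $o(r^m)$. By the Sobolev--Poincar\'e inequality, its integral is at most $o(r)$ times its variation. The signed Jacobian of $\bar x$ on $T$ is at least $\frac12-C|\vec T-\vec P|^2$. Using \eqref{eq:tangent} and then \eqref{eq:cacc}, we find
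\[
u(r)\le o(1)\,r^{-m}\nu(C_r)+Cr^{2\alpha+2\gamma}\le o(1)\,\EE(2r)+Cr^{2\alpha+2\gamma}.
\]
Now $(r^2u)^{q/2}\le u+r^{2\alpha_*}$, where $r^\infty=0$. So iteration gives
\[
u(r)=o(r^{2\alpha_*})+O(r^{2\alpha+2\gamma}).
\]
If $\alpha+\gamma\le\alpha_*$, then \eqref{eq:E} completes the proof.

Suppose instead that $\alpha+\gamma>\alpha_*$. Then $\EE(r)=o(r^{2\alpha_*})$, and we show that lifting $T$ off $S$ lowers its mass. By curve selection, there is a Lipschitz arc $y_0(t)\in Y$ with $|y_0(t)|=t$ and $\lambda_0(y_0(t))\le-ct^q$. Let $\phi$ be a cutoff equal to $1$ on $C_r$ and supported in $C_{2r}$. In Lemma \ref{lem:jac} take
\[
y=y_0\big(\eps r^{\alpha_*}(r-|\bar x|)\big)\ \text{ in }C_r,\qquad y=R_{1-\phi}(\hat w)\ \text{ outside }C_r .
\]
Since $q(1+\alpha_*)=2\alpha_*$,
\[
r^{-m}\big(\M(\Psi_\#T)-\M(T)\big)\le(C\eps^2-c\eps^q)\,r^{2\alpha_*}+Cr^{\alpha+1+\alpha_*}+C\EE(4r).
\]
We have $q<2$ and $\alpha+1>\alpha_*$. So the right side is negative if $\eps$, and then $r$, is small. This contradicts minimality.
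\end{proof}

\begin{lem}\label{lem:hor}
Suppose that $\EE(r)=O(r^{2\alpha'})$, and let $\alpha\in(0,\alpha')$ not be an integer. Then $T$ has contact of order $\alpha$ with some $P$, the graph of a map $h$. There are discs $P_i$ of radii $r_i=4^{-i}r_0$, the graphs of maps $h_i$, with
\[
\A(P_i)=O(r_i^{2\alpha}),\qquad\sup|D^k(h_i-h)|=O(r_i^{\alpha+1-k})\quad\text{for }k<\alpha+1 .
\]
In particular, the mean curvature of $P$ in $S$ vanishes at $p$ with its derivatives of order less than $\alpha-1$.
\end{lem}

\begin{proof}
Choose $\alpha''\in(\alpha,\alpha')$ and $c>0$ with $(2+c)\alpha''<2\alpha'$. Put $\delta_i=4^{-i\alpha''}\delta_0$, with $\delta_0$ small. Take a germ of a minimal submanifold of $S$ through $p$, tangent to $T$, and let $P_0$ be its disc of radius $r_0$. If $r_0$ is small, then $\A(P_0)\le\delta_0^2$, and \eqref{eq:hyp} holds at radius $r_i$ with $\delta=\delta_i$ for every $i$.

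Proposition \ref{prop:refit}(1) gives successive discs with $\A(P_i)\le\delta_i^2$. They satisfy $\kappa(P_{i+1})\le\kappa(P_i)/4+\delta_i^{1/2}$, so $\kappa$ stays small. For every $k$,
\[
\sup|D^k(h_{i+1}-h_i)|\le C_kr_i^{\alpha+1-k}.
\]
Hence the derivatives $D^kh_i(0)$ converge for $k<\alpha+1$, while those of the next order are $O(r_i^{\alpha+1-k})$ on the whole domain. Let $P\subset S$ have the limiting jet. Taylor's formula gives the bounds on $h_i-h$, and \eqref{eq:tilt} gives contact of order $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
The two lemmas together raise the order of contact by at least $\gamma/2$. So $T$ has contact of every order. By \eqref{eq:polylow}, the integral bounds on $|a-P(a)|$ imply pointwise bounds of every order. This proves (1). It also follows that $\alpha_*=\infty$. So $\lambda_0\ge0$ on the tangent cone of $Y$, which is (2).
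\end{proof}

\section{Regularity Under Strict Pressure}\label{sec:strict}

We now assume that $(p,\lambda_0)$ is strict, and take $\zeta$ constant. Let $r(\Lambda)$ be the largest radius on which $T$ is $e^{-\Lambda}$-close to a disc. Section \ref{sec:contact} says that $\log(1/r(\Lambda))=o(\Lambda)$. We show that this function is almost convex, and hence bounded.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
For a disc put $\|P\|=\max_{2\le k\le10}\sup|D^kh|$. The limiting jet in Lemma \ref{lem:hor} is determined by $T$. So there is $M$ such that, for every non-integer $\alpha>10$, the discs of that lemma have $\|P_i\|\le M-1$ for large $i$.

Let $\tau$ be given by Proposition \ref{prop:refit} for $c=c_0/2$, and choose $b>1$ with $b^2<1+\tau$. Put
\[
\delta_j=\exp(-b^j),\qquad\eta_j=b^{-j}.
\]
Let $r_j$ be the supremum of the radii, below a fixed small bound, of discs with $\|P\|\le M-1/j$ and $\A(P)\le\delta_j^2$. Put $t_j=\log(1/r_j)$ and $\Delta_j=t_{j+1}-t_j$. By Lemma \ref{lem:hor},
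\begin{equation}\label{eq:sublinear}
t_j=o(b^j).
\end{equation}

If $r_j$ does not tend to zero, then a subsequence of the discs converges to a minimal submanifold of $S$ that contains $\spt T$ near $p$. By the constancy theorem, $p$ is then regular. So suppose that $r_j\to0$.

Let $j$ be large, and write $\delta=\delta_j$ and $\eta=\eta_j$. Take a disc $P$ as in the definition of $r_j$, with radius $r\ge(1-\eta)r_j$. Then $\kappa(P)\le Cr_j$, and $r=\delta^{o(1)}$ by \eqref{eq:sublinear}.

\begin{claim}
The disc $P$ satisfies \eqref{eq:hyp} with $c=c_0/2$.
\end{claim}

\begin{proof}[Proof of Claim]
Strictness gives $\lambda_0(\hat w)\ge c'd$. Also $\beta\le o(1)+C|\vec T-\vec P|$. So for each $\eps>0$ and large $j$,
\[
\omega\le\eps\nu+C_\eps\,d\,|\vec T-\vec P|^2\mu\qquad\text{on }\CC_{1-\eta}.
\]
Let $W(\rho)=\tilde\nu(\CC_\rho)+\int_{\CC_\rho}|\vec T-\vec P|^2d\tilde\mu$. Lemma \ref{lem:almost} gives $W(\rho)\le\frac12W(\rho')+C(\rho'-\rho)^{-2}\delta^2$. By (I), $W(1-2\eta)\lesssim\delta^2$. Since $d\le\delta^{c_0}r$ on the support, and $d\cdot\mu\le C\nu$,
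\[
\int_{\CC_{1-2\eta}}\big(\tilde d^2+d\,|\vec T-\vec P|^2\big)\,d\tilde\mu\lesssim r^{-1}\delta^{2+c_0}.
\]
The first assertion of Lemma \ref{lem:almost}, with (I), now gives the same bound for $\tilde\nu$ and $\tilde\omega$ on $\CC_{1-3\eta}$.
\end{proof}

Take a disc $P''$ as in the definition of $r_{j+2}$, with radius $r''\ge(1-\eta)r_{j+2}$. Put $\rho=(1-10\eta)\min(1,r''/r)$. Away from their collars, both $P$ and $P''$ lie within $\delta^{c_0}$ of the support. By interpolation, they are within a power of $\delta$ of each other in $C^1$. Hence their intrinsic distances from the center agree up to an error much smaller than $\eta\min(r,r'')$. So $P''$ contains a graph $y=k(x)$ over $B_\rho$, and the support in $\CC_\rho$ lies over $P''$. Therefore Proposition \ref{prop:refit}(2) applies, with
\[
C\delta_{j+2}\max(1,r''/r)^{(m+2)/2}
\]
in the role of $\delta_1$. The new discs have $\|P'_{\rho'}\|\le\|P\|+\delta^{1/2}\le M-1/(j+1)$.

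If $r''\ge r$, take $\theta=1$. Then $\A(P'_{\rho'})\le\delta_{j+1}^2$, and so $\Delta_j\le C\eta_j$.

If $r''<r$, take $\theta=1/(1+b)+C(r_j+j\eta_j)$ with $C$ large. Since $1+(b^2-1)/(1+b)=b$, we again have $\A(P'_{\rho'})\le\delta_{j+1}^2$. Hence $t_{j+1}\le(1-\theta)t_j+\theta t_{j+2}+C\eta_j$.

Thus, for every large $j$, either $\Delta_j\le C\eta_j$ or
\begin{equation}\label{eq:convex}
\Delta_{j+1}\ge b\,(1-Cr_j-Cj\eta_j)\,\Delta_j-C\eta_j .
\end{equation}
Since $t_j\to\infty$ and $\sum\eta_j<\infty$, the ratios $\Delta_j/\eta_j$ are not bounded above. Start from a large index at which this ratio is large. Then \eqref{eq:convex} applies at all later indices, and gives $\Delta_{j+1}\ge\sqrt b\,\Delta_j$. So $\sum(r_j+j\eta_j+\eta_j/\Delta_j)$ converges. Returning to \eqref{eq:convex}, we get $\Delta_j\ge c'b^j$ for large $j$. This contradicts \eqref{eq:sublinear}.
\end{proof}

\section{Generic Regularity in Homology Classes}\label{sec:generic}

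A minimal submanifold of a cell solves a determined system of equations. If its pressure is grazing, it satisfies at least one more. It remains to see that, for generic $F$, this is impossible already at a finite order.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Pull everything back by $F$. The grazing pieces then become fixed Nash submanifolds $Z\subset T^*\R^n$ of dimension at most $n-1$. For a germ $P$ of an $m$-dimensional submanifold, let $\theta_{P,F}$ be the pullback by $F$ of minus the mean curvature of $F(P)$ in $\R^n$, viewed as a covector. It is a section of the conormal bundle of $P$. Its $k$-jet depends semi-algebraically on the $(k+2)$-jets of $P$ and $F$.

Call an invertible jet $j^{k+2}_pF$ \emph{bad} if there are a germ $P$ at $p$ and a section over $P$, with values in a grazing piece, that has the same $k$-jet as $\theta_{P,F}$. If $\HH^m(\Sing T)>0$, then $F$ has a bad jet at a point of $X_0$. Indeed, Theorem \ref{thm:main} gives a point with grazing pressure and a germ $P$ along which $\theta_{P,F}-\zeta_P$ and $\dist(\zeta_P,Z)$ vanish to high order. Projecting $\zeta_P$ to $Z$ changes neither the $(k+2)$-jet of $P$ nor the $k$-jet of the section.

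We estimate the dimension of the set of bad jets. Let $N_k=\binom{k+m}m$. The $k$-jets of $m$-dimensional submanifolds of $Z$, with their base points, depend on at most $m+(n-1-m)N_k$ parameters. Extending the jet of the projection $P$ to order $k+2$ takes at most $n(N_{k+2}-N_k)$ more.

Fix these data. Vary $F$ by a field whose restriction $\varphi$ to $P$ is normal to $F(P)$ and vanishes to order $i+2$ at $p$. To leading order, the mean curvature changes by $\Delta\varphi$. The Laplacian maps the homogeneous polynomials of degree $i+2$ onto those of degree $i$. Hence $j_p^{k+2}F\mapsto j_p^k\theta_{P,F}$ is a submersion to a space of dimension $(n-m)N_k$.

So the bad jets form a semi-algebraic subset of $J^{k+2}(\R^n,\R^n)$ of codimension at least
\[
n+N_k-m-n(N_{k+2}-N_k).
\]
This tends to infinity with $k$. Choose $k=k(n)$ so that it exceeds $n$ for all $m\le n$, and put $D(n)=k+2$. Let $\Sigma$ be the closure of the set of bad jets; it has the same dimension.

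For polynomials of degree at most $D$, with $D\ge D(n)$, the map $(F,p)\mapsto j_p^{k+2}F$ is a submersion. So the polynomials whose jets meet $\Sigma$ lie in a proper algebraic subset. For smooth $F$, the condition that the jets over $X_0$ avoid $\Sigma$ is open. By Sard's theorem, it is achieved by adding an arbitrarily small polynomial.
\end{proof}

Combining this with the existence theorem of \cite{Funk} gives the following.

\begin{cor}
Let $X=F(X_0)$, with $F$ a polynomial as in Theorem \ref{thm:generic}. Then every class in $H_m(X;\mathbb Z)$ has a mass minimizing representative. Outside a closed $\HH^m$-null set, every such representative is a real analytic submanifold with locally constant multiplicity.
\end{cor}

The last example shows that the genericity assumption is needed for smooth embeddings.

\begin{ex}\label{ex}
Let $f:S^1\to(-1,1)$ be smooth, vanish on a Cantor set of positive measure, and have a simple zero in each complementary interval. Let
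\[
X_0=S^1\times S^{m-1}\times\{(u,v):v=|u|\le1\}.
\]
For small $\eps>0$, give $S^1\times S^{m-1}\times\R^2$ the metric
\[
dt^2+g_{S^{m-1}}+(du-f'(t)\,dt)^2+\eps\,(dv^2-du^2).
\]
The last term vanishes on both faces of $X_0$. So $dt\wedge\mathrm{vol}_{S^{m-1}}$ calibrates the cycle $\{u=f(t),\ v=|f(t)|\}$ in $X_0$. This cycle has a crease over each simple zero of $f$, and the creases accumulate over every point of the Cantor set. Hence the set where its support is not a $C^1$ submanifold has positive $\HH^m$ measure. By Nash's theorem and isotopy extension, the metric near $X_0$ is induced by a smooth diffeomorphism $F$ of some $\R^n$.
\end{ex}

\end{document}
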